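\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{conventions}{Conventions}

\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Zp}{\mathbf{Z}/p}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title{A cyclic Brauer class moved by an infinitesimal translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Olsson proved that $\Aut^0_{\mathcal{X}} \to \Aut^0_X$ is surjective for a $\Gm$-gerbe $\mathcal{X} \to X$ over a smooth projective variety, provided the order of the gerbe is invertible in the ground field. Olander showed that surjectivity fails for some gerbe of order $2$ on an ordinary fourfold with trivial tangent bundle in characteristic $2$. His proof uses crystalline cohomology and flat Artin--Mazur formal groups. We give a short proof of Olander's theorem by writing the gerbe as a cup product of two torsors and restricting it to an abelian variety inside $X$. The same argument gives a threefold in characteristic $2$, and examples in every positive characteristic.
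\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$. By a theorem of Rouquier \cite{Rouquier}, the derived category of $X$ determines the group scheme $\Pic^0_X \rtimes \Aut^0_X$. Olsson \cite{Olsson} found the corresponding invariant of the derived category twisted by a $\Gm$-gerbe $\mathcal{X} \to X$. It is the identity component of the group algebraic space $\Aut_{\mathcal{X}}$ of automorphisms of the gerbe. He also showed that the natural homomorphism
\begin{equation}
\label{equn-map}
\Aut^0_{\mathcal{X}} \to \Aut^0_X
\end{equation}
is surjective whenever the class of $\mathcal{X}$ in $H^2(X, \Gm)$ has order invertible in $k$.

The remaining case was taken up by Olander \cite{Olander}. He gives several sufficient conditions for surjectivity, and he proves in \cite[Theorem 1.3]{Olander} that surjectivity can fail in characteristic $2$. His proof of the latter, the only earlier one we know, obtains the gerbe from a dimension count. It relies on work of Raynaud and Ekedahl on flat Artin--Mazur formal groups, Illusie's comparison of flat and crystalline cohomology, Yang's description of the Brauer group of an ordinary variety, and Jensen's results on Picard schemes of quotients.

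In this paper we write down a gerbe and an automorphism, and check directly that the automorphism does not lift. None of the tools just listed is needed. Olander's theorem is the case $p = 2$, $n = 4$ of the following.

\begin{thm}[See Theorem \ref{thm-body}]
\label{thm-main}
Let $k$ have characteristic $p > 0$ and let $n \geq p+1$. There is a $\Gm$-gerbe $\mathcal{X}$ over a smooth projective $k$-variety $X$ such that:
\begin{enumerate}
    \item $X$ is $n$-dimensional and ordinary in Kato's sense. If $p = 2$, its tangent bundle is trivial.
    \item The order of $[\mathcal{X}]$ in $H^2(X, \Gm)$ is $p$.
    \item The homomorphism (\ref{equn-map}) is not surjective.
\end{enumerate}
\end{thm}

Here is the argument for $p = 2$. Let $B$ be a product of ordinary elliptic curves, and let $\chi_1, \chi_2 \in H^1(B, \mathbf{Z}/2)$ be non-zero classes coming from two different factors. Let $X \to B$ be the quadratic twist by $\chi_1$ of a constant ordinary elliptic curve. Multiplication by $2$ on the fibers provides a class $\lambda \in H^1(X, \mu_2)$, and we take the gerbe given by $\lambda \cup \chi_2$. It is trivial along the zero section. Along the translate of the zero section by the $2$-torsion point $1 + \epsilon \in \mu_2(k[\epsilon])$ it becomes, after a flat extension of $k[\epsilon]$, the first order deformation of the trivial gerbe in the direction
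$$
0 \neq \chi_1 \cup \chi_2 \in H^2(B, \mathcal{O}_B).
$$
Since $\Pic_B$ is smooth, no faithfully flat extension of $k[\epsilon]$ trivializes this deformation. So the translation does not lift to the gerbe.

For $p = 2$ our varieties belong to the family considered in \cite[Section 6]{Olander}, which is modeled on Igusa's surface \cite{Igusa}. We also take from \cite{Olander} the plan of testing surjectivity on $k[\epsilon]$-points, and the routine arguments for Lemmas \ref{lemma-lift} and \ref{lemma-geometry}, which we give in full. The use of the truncated exponential and the smoothness of the Picard scheme in Lemma \ref{lemma-nonzero} is familiar from Artin and Mazur's treatment of the formal Brauer group \cite{ArtinMazur}. Forming cyclic classes from isogenies and evaluating them on sections is a standard device in descent on elliptic curves. What is new here is the choice of the class and its restriction to the zero section. The first replaces the computation of the Brauer group of $X$, and the second lets us ignore the non-reduced scheme $\Pic_X$.

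\begin{conventions}
From now on $k$ is algebraically closed of characteristic $p > 0$, and $k[\epsilon]$ is the ring of dual numbers. Cohomology of group schemes is fppf cohomology. For smooth group schemes it agrees with \'etale cohomology \cite[Th\'eor\`eme 11.7]{Grothendieck}. Gerbes are banded by $\Gm$, so they are classified by $H^2(-, \Gm)$. As in \cite{Olander}, surjectivity of (\ref{equn-map}) means surjectivity as a map of fppf sheaves. Formulas involving points refer to points with values in arbitrary $k$-schemes. We keep the same name for a class or a morphism after extending scalars.
\end{conventions}

\section{Preliminaries}
\label{section-prelims}

Let $\mathcal{X} \to X$ be a $\Gm$-gerbe with class $\alpha$ over a smooth projective variety. The space $\Aut_{\mathcal{X}}$ is the fppf sheaf associated to the presheaf whose value on $T$ is the group of isomorphism classes of $T$-automorphisms of $\mathcal{X}_T$ acting as the identity on the band. We need only one consequence of this definition.

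\begin{lemma}
\label{lemma-lift}
Suppose (\ref{equn-map}) is surjective, and let $\varphi \in \Aut_X(k[\epsilon])$ reduce to the identity modulo $\epsilon$. Then $\varphi^*\alpha = \alpha$ in $H^2(X_R, \Gm)$ for some faithfully flat $k[\epsilon]$-algebra $R$.
\end{lemma}

\begin{proof}
The point $\varphi$ lies in $\Aut^0_X$. Hence over some fppf cover $\Spec R \to \Spec k[\epsilon]$ it is induced by an automorphism of $\mathcal{X}_R$ acting as the identity on the band. Such an automorphism gives an equivalence $\mathcal{X}_R \to \varphi^*\mathcal{X}_R$ of $\Gm$-gerbes over $X_R$.
\end{proof}

Next we recall cyclic classes. For a $k$-scheme $Z$ and classes $\lambda \in H^1(Z, \mu_p)$ and $\chi \in H^1(Z, \Zp)$, write
$$
(\lambda, \chi) \in H^2(Z, \Gm)
$$
for the image of $\lambda \cup \chi \in H^2(Z, \mu_p)$. This class is killed by $p$, and its formation commutes with pullback. If $Z$ is a scheme over a $k$-algebra $R$ and $\zeta \in \mu_p(R)$, write $\zeta_* : H^1(Z, \Zp) \to H^1(Z, \mu_p)$ for the map induced by $j \mapsto \zeta^j$.

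\begin{lemma}
\label{lemma-nonzero}
Let $B$ be an abelian variety over $k$, and let $\chi_1, \chi_2 \in H^1(B, \Zp)$ be such that the image $c$ of $\chi_1 \cup \chi_2$ in $H^2(B, \mathcal{O}_B)$ is non-zero. Let $R$ be a $k$-algebra, let $\epsilon \in R$ be a non-zero element of square zero, and put $\zeta = 1 + \epsilon \in \mu_p(R)$. Then $(\zeta_*\chi_1, \chi_2) \neq 0$ in $H^2(B_R, \Gm)$.
\end{lemma}

\begin{proof}
By naturality of the cup product in the coefficients, $(\zeta_*\chi_1, \chi_2)$ is the image of $\chi_1 \cup \chi_2$ under the homomorphism $\Zp \to \Gm$ given by $j \mapsto \zeta^j = 1 + j\epsilon$. Both groups are smooth, so we may work on the small \'etale site of $B_R$. There the homomorphism factors as
$$
\Zp \xrightarrow{\ j \mapsto j\epsilon\ } \epsilon\mathcal{O}_{B_R} \xrightarrow{\ y \mapsto 1 + y\ } \mathcal{O}_{B_R}^\times .
$$
The first arrow sends $\chi_1 \cup \chi_2$ to the non-zero element $c \otimes \epsilon$ of $H^2(B_R, \epsilon\mathcal{O}_{B_R}) = H^2(B, \mathcal{O}_B) \otimes_k \epsilon R$. The second arrow is injective with cokernel $\mathcal{O}^\times_{B_{R/\epsilon}}$, so it gives an exact sequence
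$$
\Pic(B_R) \to \Pic(B_{R/\epsilon}) \to H^2(B_R, \epsilon\mathcal{O}_{B_R}) \to H^2(B_R, \Gm).
$$
It remains to see that the left-hand map is surjective. As $B$ has a $k$-point, $\Pic(B_S) = \Pic(S) \times \Pic_B(S)$ functorially in the $k$-algebra $S$ \cite[8.1, Proposition 4]{BLR}. The map $\Pic(R) \to \Pic(R/\epsilon)$ is bijective because $\epsilon$ is nilpotent. The map $\Pic_B(R) \to \Pic_B(R/\epsilon)$ is surjective because the Picard scheme of an abelian variety is smooth \cite[\S 13]{Mumford}.
\end{proof}

\section{A gerbe on a variety of Igusa type}
\label{section-example}

Fix an ordinary elliptic curve $E$ over $k$ and an isomorphism $E[p] \cong \mu_p \times \Zp$. Put
$$
A = \{(a_1, \dots, a_p) \in E^p : a_1 + \dots + a_p = 0\} \cong E^{p-1},
$$
and let $\sigma$ be the automorphism of $A$ that permutes the coordinates cyclically. A point fixed by $\sigma$ has all its coordinates equal, so
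$$
K := \Ker(1 - \sigma) = E[p] \cong \mu_p \times \Zp .
$$
In particular $1 - \sigma : A \to A$ is an isogeny. Let $\rho : K \to \mu_p$ be the projection. When $p = 2$, we simply have $A = E$, $\sigma = -1$ and $1 - \sigma = 2$.

Choose $x \in E(k)$ of order $p$ and put $C = E/\langle x \rangle$. Let $\chi \in H^1(C, \Zp)$ be the class of the torsor $E \to C$, on which $1 \in \Zp$ acts by adding $x$. Fix $m \geq 2$, let $B = C^m$, and let $\chi_1, \chi_2 \in H^1(B, \Zp)$ be the pullbacks of $\chi$ along the first two projections.

\begin{lemma}
\label{lemma-cup}
The image of $\chi_1 \cup \chi_2$ in $H^2(B, \mathcal{O}_B)$ is non-zero.
\end{lemma}

\begin{proof}
We have $\chi \neq 0$ because $E$ is connected. Since $k$ is algebraically closed, the Artin--Schreier sequence shows that $H^1(C, \Zp) \to H^1(C, \mathcal{O}_C)$ is injective. The ring homomorphism $\Zp \to \mathcal{O}_B$ respects cup products, so the K\"unneth formula for coherent cohomology finishes the proof.
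\end{proof}

The class $\chi_1$ is represented by $\widetilde{B} = E \times C^{m-1} \to B$. We write this map as $b \mapsto \bar{b}$, and regard $x$ as a point of the first factor of $\widetilde{B}$. The automorphism
$$
g(a, b) = (\sigma a, b + x)
$$
generates a free action of $\Zp$ on the abelian variety $Y = A \times \widetilde{B}$. Hence $X = Y/\langle g \rangle$ is a smooth projective variety of dimension $p - 1 + m$. Write $[a, b]$ for the image of $(a, b)$ in $X$, and define $q : X \to B$ by $q[a, b] = \bar{b}$. The base change of $q$ along $\widetilde{B} \to B$ is the projection $A \times \widetilde{B} \to \widetilde{B}$.

Recall that a smooth proper variety $Z$ is \emph{ordinary} in Kato's sense if $H^i(Z, d\Omega^j_Z) = 0$ for all $i, j \geq 0$. For abelian varieties this is equivalent to the usual notion \cite[\S 7]{BlochKato}.

\begin{lemma}
\label{lemma-geometry}
The variety $X$ is ordinary. If $p = 2$, its tangent bundle is trivial.
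\end{lemma}

\begin{proof}
The abelian variety $Y$ is ordinary, being a product of ordinary elliptic curves. View $d\Omega^j$ as a coherent subsheaf of the Frobenius pushforward of $\Omega^{j+1}$. Its formation commutes with \'etale pullback, so there is a Hochschild--Serre spectral sequence
$$
H^r(\Zp, H^s(Y, d\Omega^j_Y)) \Longrightarrow H^{r+s}(X, d\Omega^j_X).
$$
Every term on the left vanishes, so $X$ is ordinary. If $p = 2$, then $g$ acts on the translation invariant $1$-forms of $Y$ by the matrix $\operatorname{diag}(-1, 1, \dots, 1)$, which is the identity. A basis of these forms therefore descends along the \'etale cover $Y \to X$ and trivializes $\Omega^1_X$.
\end{proof}

We now define the gerbe. Translations by points of $K$ commute with $\sigma$, and so does $1 - \sigma$. We thus get an action of $K$ on $X$ and a morphism $f : X \to X$, both over $B$, by setting
$$
\varphi_t[a, b] = [a + t, b] \quad (t \in K), \hspace{3em} f[a, b] = [(1 - \sigma)a, b].
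$$
This action makes $f$ a $K$-torsor. Indeed, we may check this after the \'etale base change $\widetilde{B} \to B$, which turns $f$ into the isogeny $(1 - \sigma) \times \operatorname{id}$ of $A \times \widetilde{B}$. Let $[f] \in H^1(X, K)$ be the class of this torsor, and put
$$
\lambda = \rho_*[f] \in H^1(X, \mu_p), \hspace{3em} \alpha = (\lambda, q^*\chi_2) \in H^2(X, \Gm).
$$

\section{Proof that the class moves}
\label{section-proof}

Let $s_0 : B \to X$ be the zero section $\bar{b} \mapsto [0, b]$ of $q$. For a $k$-algebra $R$ and $t \in K(R)$, its translate by $t$ is the section
$$
s_t = \varphi_t \circ s_0 : B_R \to X_R, \hspace{3em} \bar{b} \mapsto [t, b].
$$

\begin{lemma}
\label{lemma-section}
Suppose $t \in K(R)$ has the form $t = (1 - \sigma)u$ with $u \in A(R)$, and put $\zeta = \rho(t)$. Then
$$
s_t^*\alpha = (\zeta_*\chi_1, \chi_2) \quad \text{in } H^2(B_R, \Gm).
$$
In particular $s_0^*\alpha = 0$.
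\end{lemma}

\begin{proof}
Define $h : \widetilde{B}_R \to X_R$ by $h(b) = [u, b]$. Then $f(h(b)) = [t, b] = s_t(\bar{b})$, so $h$ defines a $B_R$-morphism from $\widetilde{B}_R$ to the pullback of the torsor $f$ along $s_t$. Since $u = \sigma u + t$ and $[\sigma u, b + x] = [u, b]$, we have
$$
h(b + x) = [\sigma u + t, b + x] = \varphi_t[\sigma u, b + x] = \varphi_t(h(b)).
$$
So this morphism of torsors is equivariant for the homomorphism $\Zp \to K_R$ sending $1$ to $t$. In other words, that homomorphism carries $\chi_1$ to $s_t^*[f]$. Applying $\rho$ gives $s_t^*\lambda = \zeta_*\chi_1$. Finally $s_t^*q^*\chi_2 = \chi_2$, because $s_t$ is a section of $q$. For the last assertion take $t = u = 0$, so that $\zeta = 1$.
\end{proof}

\begin{thm}
\label{thm-body}
The class $\alpha$ has order $p$. If $\mathcal{X} \to X$ is a $\Gm$-gerbe with class $\alpha$, then $\Aut^0_{\mathcal{X}} \to \Aut^0_X$ is not surjective.
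\end{thm}

\begin{proof}
Let $\zeta = 1 + \epsilon \in \mu_p(k[\epsilon])$, and let $t \in K(k[\epsilon])$ be the point $(\zeta, 0)$ of $\mu_p \times \Zp$. The automorphism $\varphi_t$ reduces to the identity modulo $\epsilon$. We claim that $\varphi_t^*\alpha \neq \alpha$ in $H^2(X_R, \Gm)$ for every faithfully flat $k[\epsilon]$-algebra $R$.

It is enough to prove this after a further faithfully flat extension of $R$. As $1 - \sigma$ is an isogeny, we may therefore assume that $t = (1 - \sigma)u$ with $u \in A(R)$. By faithful flatness, $\epsilon \neq 0$ in $R$. Lemmas \ref{lemma-section}, \ref{lemma-cup} and \ref{lemma-nonzero} now give
$$
s_0^*(\varphi_t^*\alpha - \alpha) = s_t^*\alpha - s_0^*\alpha = (\zeta_*\chi_1, \chi_2) \neq 0,
$$
which proves the claim.

The claim shows that $\alpha \neq 0$. Since $p\alpha = 0$, the order of $\alpha$ is $p$. By Lemma \ref{lemma-lift}, the claim also rules out surjectivity.
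\end{proof}

Theorem \ref{thm-main} follows from Theorem \ref{thm-body} and Lemma \ref{lemma-geometry} on taking $m = n - p + 1$.

\begin{remark}
For $p = 2$ we have $X = S \times C^{m-1}$, where $S$ is Igusa's surface, the quotient of $E \times E$ by $(a, b) \mapsto (-a, b + x)$. Thus the fourfold $S \times C \times C$ proves Olander's theorem as he states it, and surjectivity already fails on the threefold $S \times C$. On $S$ itself, (\ref{equn-map}) is surjective for every gerbe \cite[Remark 7.2]{Olander}.
\end{remark}

\end{document}
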